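\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\spike}{\mathsf{spike}}
\newcommand{\grow}{\mathsf{grow}}

\title{The Price of Limited Liability in Dynamic Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller offers one item per round to $k$ bidders with adversarial values. A bidder can walk away at any time, and cannot pay more in a round than the value they receive in it. We show that these constraints cost exactly a factor of $e$ in the worst case. \emph{Every} dominant-strategy truthful auction that sells the items up front can be converted into a dominant-strategy truthful limited-liability mechanism that earns a $1/e$ fraction of its revenue on every input, up to an additive $O(k)$. No larger fraction is possible, for any $k$.

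For the ``sell the business'' benchmark of Braverman, Schneider and Weinberg, the second-highest total value, one can do better than $1/e$: we show that the optimal competitive ratio lies between $0.385$ and $1/2$ for every $k\ge 2$. The previous bounds for dominant-strategy mechanisms were $1/(ke)$ and $2/e$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $T$ items arrive one per round, and that each of $k$ additive bidders has an arbitrary value $v_{i,t}\in[0,1]$ for the item of round $t$. A seller who can collect money in advance faces a static multi-item auction problem, and has many truthful auctions to choose from. Separate second-price auctions earn $\Rev_{SPA}$, the sum over rounds of the second-highest value. One second-price auction for the whole stream (``selling the business'') earns $\Rev_{STB}$, the second-highest total value. A seller with some knowledge of the market can add reserves and entry fees, or run the auction that is optimal for a prior.

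\medskip
\noindent\textbf{Limited Liability.} Most of these auctions charge bidders for items that do not exist yet. Braverman, Schneider and Weinberg~\cite{BSW} introduced a prior-free model that forbids this: each payment is capped by the value delivered in the same round, and bidders may leave whenever they like. They asked which fraction of $\Rev_{STB}$ a dominant-strategy mechanism can then guarantee. They obtained $1/(2e)\approx 0.184$ for two bidders and $1/(ke)$ for $k$ bidders, and ruled out any ratio above $2/e\approx 0.736$. They also obtained a ratio independent of $k$, but with a mechanism that is not truthful and is analyzed in undominated strategies. We know of no later improvement to these bounds.

Selling the business is only one of the auctions that limited liability rules out, so we ask a broader question.

\begin{quote}
\emph{Given an arbitrary truthful static auction, how much of its revenue can be kept, input by input and in dominant strategies, under limited liability?}
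\end{quote}

\subsection{Main results and techniques}

Our main theorem answers this question exactly, for any number of bidders.

\begin{theorem}[Informal Restatement of Theorems \ref{thm:reduction} and \ref{thm:tight}]
For every truthful static auction $\A$ there is a truthful limited-liability mechanism whose revenue is at least $\frac1e\max\{\Rev_{\A},\Rev_{SPA}\}-2k$ on every input. For every $k$, the constant $1/e$ in front of $\Rev_\A$ is optimal.
\end{theorem}

The new content here is the mechanism; optimality of $1/e$ is essentially the single-buyer bound of~\cite{BSW}. Taking $\A$ to be selling the business replaces $1/(ke)$ by $1/e$. It is then natural to guess that $1/e$ is the optimal ratio for that benchmark. This guess is false.

\begin{theorem}[Informal Restatement of Theorem \ref{thm:stb}]
For every $k\ge2$ there is a truthful limited-liability mechanism with revenue at least $0.385\cdot\Rev_{STB}-k-1$.
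\end{theorem}

The previous upper bound is not the truth either.

\begin{theorem}[Informal Restatement of Theorem \ref{thm:half}]
For every $k\ge 2$ and $\alpha>1/2$, no truthful limited-liability mechanism guarantees revenue $\alpha\cdot\Rev_{STB}-O_k(1)$.
\end{theorem}

The multiplicative gap for $\Rev_{STB}$ thus shrinks from $2k$ to less than $1.3$. We do not determine the exact constant for this benchmark.

Our mechanisms are deterministic (with fractional allocations, as in~\cite{BSW}) and reimburse at most $3$ to each bidder at the end. Our upper bounds allow reimbursements of any size. Like the constant-ratio $k$-bidder mechanism of~\cite{BSW}, and unlike their two-bidder mechanism, ours need bidders to know their per-round values at the start.

\medskip
\noindent\textbf{Technical Overview: Buying in Installments.} A bidder can only pay out of surplus, so the seller must begin by giving something away. With many bidders this is dangerous. If only the apparent winner receives the gift, then losers will pose as winners, take it, and leave. If the gift is split $k$ ways, the revenue falls by a factor of $k$.

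We instead sell a $\beta$ fraction of each item in a second-price auction that is open to everyone. Bidders reinvest their surplus in shares of the outcome that $\A$ assigns to them. A share costs the static price \emph{minus the reported value of the part of that outcome that has already gone by}. Limited liability prevents a bidder from overstating this deduction. A share therefore yields exactly the static utility to an honest bidder, whenever it is bought, and yields no more to a dishonest one. Competition in the second-price auctions does slow down reinvestment, so that shares are bought later and more cheaply. But each unit of surplus lost in this way costs the seller at most $\ln(1/\beta)$ in share revenue, and it is matched by a unit of second-price revenue. At $\beta=1/e$ competition is harmless.

To pass $1/e$ against $\Rev_{STB}$, we sell the shares in three lots at different prices. When the two highest totals are close, the runner-up buys a cheap lot. When they are far apart, the winner buys an expensive one.

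\medskip
\noindent\textbf{Technical Overview: Hard Distributions.} The bound of $2/e$ uses two bidders whose total value is known to the seller. We make the totals random as well. This calls for two kinds of deviation: a bidder may concentrate their remaining value in a short spike and then leave, or may understate their late values and stay to the end. We build a Markov chain on types out of these two moves, and show that the bidder's utility telescopes along the chain. This gives explicit hard distributions, one of which yields $1/2$.

\subsection{Related Work}

\paragraph{Prior-free limited liability.}
The model and the benchmark $\Rev_{STB}$ are from~\cite{BSW}, and we use several ideas from that paper. Its pay-to-play mechanism earns $V/e$ from a single buyer of known total value $V$, and our reduction specializes to it (Remark~\ref{rem:ptp}). Its $k$-bidder mechanism already auctions part of each item and turns the payments into shares of the rest, though with first-price auctions and a fixed share price. It also checks reports by allocating a tiny fraction of an item and charging its reported value. Its upper bounds introduce spike types, iterate the resulting inequality, and treat two bidders by drawing them independently from a hard single-buyer distribution.

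\paragraph{Ex-post participation constraints.}
Dynamic auctions with ex-post individual rationality have mostly been studied with stochastic values~\cite{PPPR,ADH,MPTZ}. Deng, Schneider and Sivan~\cite{DSS} allow adversarial values, for a buyer who runs a low-regret algorithm.

\paragraph{Static auctions.}
Bounding a prior-free competitive ratio by drawing independent values from a distribution that equalizes revenue is a technique of Goldberg et al.~\cite{GHKSW}. Weighting incentive constraints by a flow, so that utilities cancel, is in the spirit of the duality framework of Cai, Devanur and Weinberg~\cite{CDW}. Second-price auctions with entry fees~\cite{Yao,CDW} are examples of static auctions to which our reduction applies.

\paragraph{Liquidity constraints.}
In dynamic contracting, a cash-constrained agent may earn ownership gradually by forgoing early rents; see Krishna, Lopomo and Taylor~\cite{KLT}. That a hard limit on payments can be used to prevent over-reporting appears in Che and Gale~\cite{CG}. Berzack, Oshman and Talgam-Cohen~\cite{BOT} study when a seller can exploit such constraints in single-parameter auctions.

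\section{Model}\label{sec:model}

We work in the model of~\cite{BSW}. There are $k\ge1$ bidders and $T$ rounds. The type of bidder $i$ is a vector $\vb_i=(v_{i,t})_t\in[0,1]^T$, with total value $|\vb_i|=\sum_t v_{i,t}$. We write $x^+=\max\{x,0\}$.

A \emph{mechanism} maps a reported profile $\vb$ to allocations $r_{i,t}\ge0$ with $\sum_i r_{i,t}\le1$, payments $x_{i,t}\geq 0$, and final reimbursements $g_i\ge0$. In round $t$, bidder $i$ receives the fraction $r_{i,t}$ and is then asked for $x_{i,t}$. A bidder who does not pay forfeits all later allocations and the reimbursement; the other bidders are unaffected. Under honest play, the \emph{net payment} of bidder $i$ is $\sum_t x_{i,t}-g_i$, and their utility $U_i(\vb)$ is $\sum_t r_{i,t}v_{i,t}$ minus the net payment. The revenue $\Rev(\vb)$ is the sum of the net payments.

\paragraph{Strategies and solution concepts.}
A mechanism is \emph{truthful} if it satisfies limited liability, $x_{i,t}\le r_{i,t}v_{i,t}$, and if reporting honestly and always paying is a dominant strategy. As in~\cite{BSW}, limited liability also binds a bidder who deviates. Explicitly, fix $\vb$ and $i$, and let $r'_t,x'_t,g'$ be the terms offered to $i$ when $i$ alone changes their report (or keeps it). We require:
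\begin{itemize}
\item \emph{(Staying)} If $x'_t\le r'_tv_{i,t}$ for all $t$, then $U_i(\vb)\ge\sum_t(r'_tv_{i,t}-x'_t)+g'$.
\item \emph{(Leaving)} If $\tau\le T$ and $x'_t\le r'_tv_{i,t}$ for all $t<\tau$, then $U_i(\vb)\ge\sum_{t<\tau}(r'_tv_{i,t}-x'_t)+r'_\tau v_{i,\tau}$.
\end{itemize}
Note that $U_i(\vb)\geq 0$ in any truthful mechanism.

\paragraph{Revenue and benchmarks.}
A \emph{truthful static auction} $\A$ maps $\vb$ to allocations $a_i\in[0,1]^T$ with $\sum_i a_{i,t}\le1$, and to prices $0\le P_i\le a_i\cdot\vb_i$, in such a way that no bidder can increase $a_i\cdot \vb_i-P_i$ by changing their own report. Its revenue is $\Rev_\A(\vb)=\sum_iP_i$. Randomized auctions that are truthful in expectation are covered by taking expected allocations and prices.

Let $\pi_t$ be the second-highest value in round $t$ (zero if $k=1$), and let $\Rev_{SPA}(\vb)=\sum_t\pi_t$. For $k\geq 2$, let $\Rev_{STB}(\vb)$ be the second-highest of the totals $|\vb_i|$. For fixed $k$, a family of mechanisms, one for each $T$, is \emph{$\alpha$-competitive against selling the business} if there is a constant $C$ such that $\Rev(\vb)\ge\alpha\Rev_{STB}(\vb)-C$ for all $T$ and $\vb$.

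\section{An optimal reduction from static auctions}\label{sec:reduction}

In this section we define installment mechanisms, use them to keep a $1/e$ fraction of the revenue of any static auction, and show that this fraction is optimal. We state the lemmas in enough generality to reuse them in Section~\ref{sec:stb}.

\subsection{Installment mechanisms}

Fix $\beta\in(0,1)$. A \emph{plan} assigns to each bidder $i$, as a function of the reported profile:
\begin{itemize}
\item a vector $a_i\in[0,1]^T$, where holding $y$ shares entitles $i$ to a fraction $y\,a_{i,t}$ of item $t$;
\item a number $Y_i\in[0,1]$ of shares to be bought;
\item a nondecreasing step function $K_i:(0,Y_i]\to[0,\,a_i\cdot\vb_i]$, the \emph{list price} of the $y$-th share.
\end{itemize}
The plan is \emph{valid} if, on every profile,
\begin{equation}\label{eq:supply}
\sum_i Y_i\,a_{i,t}\le1-\beta\qquad\text{for all }t,
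\end{equation}
and if, whenever bidder $i$ can obtain $(a',Y',K')$ by some report with the other reports fixed,
\begin{equation}\label{eq:planic}
\int_0^{Y_i}\bigl(a_i\cdot\vb_i-K_i(y)\bigr)\,dy\ \ge\ \int_0^{z}\bigl(a'\cdot\vb_i-K'(y)\bigr)\,dy\qquad\text{for all }z\in[0,Y'].
\end{equation}

We now define the \emph{installment mechanism} of a valid plan. Put $\delta=\beta/(kT)$ and $\gamma=\beta(1-1/T)$, so that $k\delta+\gamma=\beta$. Fix a bidder and drop the index $i$. Let $p_t$ be the highest report of another bidder for round $t$ (zero if $k=1$). Let $\chi_t=1$ if our bidder has the highest report for round $t$, with ties broken by index, and let $\chi_t=0$ otherwise. Let
\[
S_t=\sum_{s\le t}a_sv_s .
\]
The bidder holds $y_t$ shares after round $t$, starting from $y_0=0$.

\begin{enumerate}
\item In round $t$ the bidder receives $r_t=\delta+\gamma\chi_t+y_{t-1}a_t$.
\item If $y_{t-1}<Y$, the round is \emph{active}, and the bidder pays the full reported value $x_t=r_tv_t$. The part $c_t=x_t-\gamma\chi_tp_t\ge0$ that exceeds the second-price charge buys shares, the $y$-th share costing $K(y)-S_t$. That is, $y_t$ is the largest number in $[y_{t-1},Y]$ for which
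\[
\xi_t:=c_t-\int_{y_{t-1}}^{y_t}\bigl(K(y)-S_t\bigr)\,dy\ \ge\ 0 .
\]
\item If $y_{t-1}=Y$, the bidder pays only $x_t=\gamma\chi_tp_t$, and we set $y_t=Y$ and $c_t=\xi_t=0$.
\item At the end the bidder is reimbursed $g=1+\sum_t\xi_t$.
\end{enumerate}

All these quantities are computed from the initial reports. The allocation is feasible by~\eqref{eq:supply}. Limited liability holds because $\chi_t=1$ implies $v_t\ge p_t$.

\begin{lemma}\label{lem:basic}
In an installment mechanism: (i) $K(y)\ge S_t$ whenever $t\ge0$ and $y_t<y\le Y$; (ii) $y_T=Y$; (iii) $\xi_t=0$ whenever $y_t<Y$; and (iv) $1\le g\le3$.
\end{lemma}
\begin{proof}
Let $t\ge1$, and suppose that $y>y_{t-1}$ and $K(y)\le S_t$. Since $K$ is nondecreasing, $\int_{y_{t-1}}^y(K-S_t)\le0\le c_t$, so $y\le y_t$. This proves (i) for $t\geq 1$, and the case $t=0$ says that $K\ge0$. It also proves (ii), because $K\le S_T$. Part (iii) follows from the maximality of $y_t$ and the continuity of the integral. Hence only the last active round can have $\xi_t>0$. In that round $c_t\le1$, and by (i) each share bought costs at least $S_{t-1}-S_t\ge-1$. So $\xi_t\le2$.
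\end{proof}

We write $\sigma_t=\delta v_t+\gamma(v_t-p_t)^+$ for the surplus of an honest bidder from the first two terms of $r_t$. In an active round, $c_t=\sigma_t+y_{t-1}a_tv_t$.

\begin{lemma}\label{lem:truthful}
The installment mechanism of a valid plan is truthful.
\end{lemma}
\begin{proof}
Fix the other reports. Let $v$ be the bidder's true type, and put
\[
u=\sum_{t=1}^T\sigma_t+\int_0^Y\bigl(a\cdot v-K(y)\bigr)\,dy .
\]
Suppose that the bidder reports $v'$, and can afford and makes the payments of rounds $1,\dots,\tau$, where $0\le\tau\le T$. We mark the quantities computed from $v'$ with primes. Substitute
\[
x'_t=\gamma\chi'_tp_t+\xi'_t+\int_{y'_{t-1}}^{y'_t}\bigl(K'(y)-S'_t\bigr)\,dy,
\]
and group the value obtained from shares by the round in which they were bought. This gives
\begin{align}
\sum_{t\le\tau}(r'_tv_t-x'_t+\xi'_t)
={}&\sum_{t\le\tau}\bigl(\delta v_t+\gamma\chi'_t(v_t-p_t)\bigr)\notag\\
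&+\sum_{t\le\tau}\int_{y'_{t-1}}^{y'_t}\Bigl(S'_t+\sum_{s=t+1}^{\tau}a'_sv_s-K'(y)\Bigr)dy.\label{eq:identity}
\end{align}
The first sum on the right is at most $\sum_{t=1}^T\sigma_t$.

For the second sum, consider $t\le\tau$ with $y'_t>y'_{t-1}$. Every round $s\le t$ is active, so the bidder paid $r'_sv'_s$ in it. That payment was affordable and $r'_s\ge\delta>0$, so $v'_s\le v_s$. Hence $S'_t\le\sum_{s\le t}a'_sv_s$, and the integrand is at most $a'\cdot v-K'(y)$. By~\eqref{eq:planic} with $z=y'_\tau$, the right side of~\eqref{eq:identity} is at most $u$.

When $v'=v$ and $\tau=T$, the right side of~\eqref{eq:identity} equals $u$, by Lemma~\ref{lem:basic}(ii). Honest play therefore has utility $u+1$. A bidder who misreports and stays gets at most $u+1$. A bidder who leaves gets at most $u$ from the rounds in which they paid (as $\xi'_t\ge0$), and at most $1$ from the round in which they leave.
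\end{proof}

The next lemma bounds the revenue. The function $\Phi_i$ depends only on the list prices, while $D_i$ bounds the surplus that bidder $i$ loses to competition.

\begin{lemma}\label{lem:revenue}
Define
\[
\Phi_i(y)=(\beta+y)K_i(y)-\int_0^yK_i(z)\,dz,\qquad D_i=\sum_ta_{i,t}\Bigl(\gamma\pi_t+\frac\beta T\Bigr).
\]
The installment mechanism of a valid plan satisfies
\[
\Rev(\vb)\ \ge\ \gamma\Rev_{SPA}(\vb)+\sum_i\int_0^{Y_i}\frac{(\Phi_i(y)-D_i)^+}{\beta+y}\,dy-\sum_iY_i-k .
\]
\end{lemma}
\begin{proof}
Fix a bidder and drop the index. The bidder's net payment is
\begin{equation}\label{eq:net}
\gamma\sum_t\chi_tp_t+\sum_t\int_{y_{t-1}}^{y_t}\bigl(K(y)-S_t\bigr)\,dy-1 .
\end{equation}
Summed over bidders, the first term is $\gamma\Rev_{SPA}(\vb)$. It remains to bound the cost of each share.

Since $\min\{v_t,p_t\}\le\pi_t$ and $a_t,v_t\le1$, we have
\begin{equation}\label{eq:surplus}
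\sigma_t\ \ge\ \gamma a_t(v_t-\pi_t)\ \ge\ \beta a_tv_t-a_t\Bigl(\gamma\pi_t+\frac\beta T\Bigr).
\end{equation}
Consider the potential $\Psi_t=\int_0^{y_t}K-(\beta+y_t)S_t$, which starts at $\Psi_0=0$. If $y_t<Y$, then round $t$ is active and $\xi_t=0$, so
\[
\Psi_t-\Psi_{t-1}=\int_{y_{t-1}}^{y_t}(K-S_t)-(\beta+y_{t-1})a_tv_t=c_t-(\beta+y_{t-1})a_tv_t=\sigma_t-\beta a_tv_t .
\]
By~\eqref{eq:surplus}, $\Psi_t\ge-D$ for as long as $y_t<Y$.

Now take a share $y\in(y_{t-1},y_t]$. Then $y_{t-1}<Y$, and $K\ge S_{t-1}$ on $(y_{t-1},y]$ by Lemma~\ref{lem:basic}(i). Therefore
\[
\int_0^yK-(\beta+y)S_{t-1}\ \ge\ \Psi_{t-1}\ \ge\ -D .
\]
This rearranges to $K(y)-S_{t-1}\ge(\Phi(y)-D)/(\beta+y)$. We also know that $K(y)-S_{t-1}\ge0$ and $S_t\le S_{t-1}+1$, so
\[
K(y)-S_t\ \ge\ \frac{(\Phi(y)-D)^+}{\beta+y}-1 .
\]
Substitute this into~\eqref{eq:net}, use $y_T=Y$, and sum over bidders.
\end{proof}

\subsection{A $(1/e)$-competitive mechanism}

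We can now prove the main theorem.

\begin{theorem}\label{thm:reduction}
For all $k$ and $T$, and every truthful static auction $\A$, there is a truthful mechanism with reimbursements of at most $3$ such that, for every profile $\vb$,
\[
\Rev(\vb)\ \ge\ \frac1e\max\{\Rev_\A(\vb),\Rev_{SPA}(\vb)\}-2k .
\]
\end{theorem}
\begin{proof}
Take $\beta=1/e$. Let $a_i$ be the allocation of $\A$, let $Y_i=1-\beta$, and let $K_i$ be constant and equal to the price $P_i$. Condition~\eqref{eq:supply} holds because $\A$ is feasible. Condition~\eqref{eq:planic} holds because $a_i\cdot\vb_i-P_i$ is nonnegative and is at least $a'\cdot\vb_i-P'$. So the plan is valid, and its installment mechanism is truthful by Lemma~\ref{lem:truthful}.

For this plan $\Phi_i(y)=\beta P_i$, and $\int_0^{1-\beta}dy/(\beta+y)=\ln(1/\beta)=1$. Lemma~\ref{lem:revenue} gives
\[
\Rev\ \ge\ \gamma\Rev_{SPA}+\sum_i(\beta P_i-D_i)^+-k(1-\beta)-k .
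\]
Since $\sum_ia_{i,t}\le1$, we have $\sum_iD_i\le\gamma\Rev_{SPA}+\beta$. The first two terms thus add up to at least $\beta\Rev_\A-\beta$. They also add up to at least $\gamma\Rev_{SPA}\ge\beta\Rev_{SPA}-\beta$, because $\Rev_{SPA}\le T$. Finally, $\beta+k(1-\beta)+k\le2k$.
\end{proof}

\begin{remark}
The reduction evaluates $\A$ once, on the reported profile. Since the guarantee is pointwise, it also holds in expectation over any prior, however correlated across bidders and rounds. Thus, up to the additive $2k$, limited liability costs at most a factor of $e$ relative to the Bayesian-optimal truthful static auction. The mechanism also gives at least $\gamma$ of every item to a bidder who values it most, so its welfare is at least $\frac1e\sum_t\max_iv_{i,t}-1$.
\end{remark}

\begin{remark}\label{rem:ptp}
Suppose that $k=1$ and that $\A$ posts a price $V$ for the stream. Ignoring rounding terms, the $y$-th share costs $\beta V/(\beta+y)$. A buyer who has paid $X$ is then served at rate $\beta+y=e^{eX/V-1}$, which is the pay-to-play rule of~\cite{BSW}.
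\end{remark}

\subsection{Upper bound of $1/e$}\label{sec:hard}

We now construct a family of hard distributions for one bidder. Its simplest members show that Theorem~\ref{thm:reduction} is tight, and other members will give the bound of $1/2$ in Section~\ref{sec:half}.

It is convenient to describe types in continuous time. A \emph{step type} is a function $v:[0,1)\to[0,\infty)$ that is constant on each of finitely many half-open intervals partitioning $[0,1)$. We write $|v|=\int_0^1 v$. Let $\V$ be a finite set of step types. A \emph{reduced mechanism} on $\V$ assigns to each $v\in\V$ a step function $r_v:[0,1)\to[0,1]$ and a utility $U_v\ge0$, such that for all $v,w\in\V$,
\begin{align}
U_w&\ge U_v+\int_0^1r_v\,(w-v)&&\text{if $w\ge v$ everywhere,}\label{eq:stay}\\
U_w&\ge\int_0^\tau r_v\,(w-v)&&\text{if $w\ge v$ on $[0,\tau)$ and $w=0$ on $[\tau,1)$.}\label{eq:leave}
\end{align}
Its revenue from $v$ is $R_v=\int_0^1r_v\,v-U_v$. The following routine lemma, proved in Appendix~\ref{app:embed}, connects this notion to the discrete model.

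\begin{lemma}\label{lem:embed}
Let $H>0$, and let $\V$ be a finite set of step types with totals at most $H$. For every integer $N\ge1$ there are a horizon $T$ and a map $v\mapsto\hat v$ from $\V$ to $[0,1]^T$, with $|\hat v|=\frac NH|v|$, that have the following property. For every truthful mechanism over $T$ rounds, every bidder, and all fixed reports of the others, there is a reduced mechanism on $\V$ such that this bidder, with type $\hat v$, has utility $\frac NHU_v$ and net payment $\frac NHR_v$.
\end{lemma}

A \emph{flow} consists of probabilities $f_1,\dots,f_m\ge0$ with sum $1$ and $f_m>0$, together with weights $G_1,\dots,G_{m-1}>0$, such that
\begin{equation}\label{eq:flow}
L_j:=\frac{f_j+G_j-G_{j-1}}{F_j}>0\qquad(1\le j\le m).
\end{equation}
Here $G_0=G_m=0$ and $F_j=\sum_{l\ge j}f_l$. A flow determines totals $1=V_1\le\dots\le V_m$ and thresholds $0=s_0<s_1<\dots<s_m$ through
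\[
h_j=\frac{V_j-s_{j-1}}{1+L_j},\qquad s_j=V_j-h_j,\qquad V_{j+1}=V_j+\frac{f_j}{G_j}h_j\quad(j<m).
\]
These definitions imply
\begin{equation}\label{eq:h}
s_j-s_{j-1}=L_jh_j,\qquad h_1=\frac1{1+L_1},\qquad h_{j+1}=h_j\,\frac{1+f_j/G_j}{1+L_{j+1}} .
\end{equation}
In particular every $h_j$ is positive. Let $J$ be a random index with $\Pr[J=j]=f_j$.

\begin{lemma}\label{lem:hard}
Fix a flow and $\eps>0$. There are a finite set $\V$ of step types with totals at most $V_m$, and a distribution $\mu$ on $\V$ under which $|v|$ is distributed as $V_J$, with the following property. Every reduced mechanism on $\V$ whose utilities are all at most $3V_m$ satisfies
\[
\E_{v\sim\mu}[R_v]\le f_mh_m+\eps .
\]
\end{lemma}
\begin{proof}
Let $v$ be a step type with $|v|=V_j$. For $0\le l\le j$, let $t_l$ be the first time at which $\int_0^{t_l}v=s_l$. We derive new types from $v$ in two ways.
\begin{itemize}
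\item For $1\le l\le j$, the type $\spike_l(v)$ equals $v$ before $t_{l-1}$, equals $(1+1/L_l)v$ on $[t_{l-1},t_l)$, and is zero afterwards. By~\eqref{eq:h}, its total is $s_l+h_l=V_l$.
\item For $j<m$, the type $\grow_j(v)$ equals $v$ before $t_j$ and equals $(1+f_j/G_j)v$ afterwards. Its total is $V_j+h_jf_j/G_j=V_{j+1}$.
\end{itemize}
Consider a reduced mechanism defined on $v$ and on these types. Constraints~\eqref{eq:leave} and~\eqref{eq:stay} give, respectively,
\[
\int_{t_{l-1}}^{t_l}r_v\,v\le L_l\,U_{\spike_l(v)},\qquad f_j\int_{t_j}^1r_v\,v\le G_j\bigl(U_{\grow_j(v)}-U_v\bigr)\quad(j<m).
\]
For $j=m$ we replace the second inequality by $\int_{t_m}^1r_v\,v\le h_m$, which holds since $r_v\le1$. Adding up the pieces of $\int_0^1 r_v\,v$, we obtain
\begin{equation}\label{eq:onetype}
f_jR_v\ \le\ f_j\sum_{l=1}^jL_l\,U_{\spike_l(v)}-(f_j+G_j)U_v+
\begin{cases}G_j\,U_{\grow_j(v)}&\text{if }j<m,\\ f_mh_m&\text{if }j=m.\end{cases}
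\end{equation}

Next we define finitely supported distributions $\mu_j^n$ on step types of total $V_j$. Let $\mu_j^0$ be the point mass at the constant function $V_j$, and set
\begin{equation}\label{eq:chain}
(f_j+G_j)\,\mu_j^{n+1}=L_j\sum_{l\ge j}f_l\,\spike_j(\mu_l^n)+G_{j-1}\,\grow_{j-1}(\mu_{j-1}^n).
\end{equation}
Here a map applied to a distribution denotes its image, and the last term is absent for $j=1$. The right side has mass $L_jF_j+G_{j-1}=f_j+G_j>0$ by~\eqref{eq:flow}, so $\mu_j^{n+1}$ is a probability distribution. None of these distributions depends on the mechanism.

For an integer $n_0\geq 1$, let $\V$ be the union of the supports of all $\mu_j^n$ with $n\le n_0$, and let
\[
\mu=\frac1{n_0}\sum_{n=0}^{n_0-1}\sum_{j=1}^mf_j\,\mu_j^n .
\]
Given a reduced mechanism on $\V$, put $\Gamma_n=\sum_j(f_j+G_j)\E_{v\sim\mu_j^n}[U_v]$. Take the expectation of~\eqref{eq:onetype} under $\mu_j^n$ and sum over $j$. By~\eqref{eq:chain}, the terms involving $\spike$ and $\grow$ add up to exactly $\Gamma_{n+1}$. Thus, for $n<n_0$,
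\[
\sum_jf_j\E_{v\sim\mu_j^n}[R_v]\le f_mh_m+\Gamma_{n+1}-\Gamma_n .
\]
Averaging over $n$ and using $\Gamma_0\ge0$ gives $\E_\mu[R_v]\le f_mh_m+\Gamma_{n_0}/n_0$. Since $\Gamma_{n_0}\le3V_m\sum_j(f_j+G_j)$, it suffices to take $n_0$ large.
\end{proof}

\begin{corollary}\label{cor:hard}
Fix a flow, $\eps>0$, $C\ge0$, and $b\in\{1,2\}$ with $b\le k$. For arbitrarily large $\lambda$, there are a horizon $T$ and a finitely supported distribution over profiles such that:
\begin{enumerate}
\item the totals of the first $b$ bidders are independent copies of $\lambda V_J$, and all other bidders have value zero;
\item every truthful mechanism with $\Rev\ge-C$ on all profiles has $\E[\Rev]\le b\lambda(f_mh_m+\eps)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\V$ and $\mu$ from Lemma~\ref{lem:hard}. Apply Lemma~\ref{lem:embed} with $H=V_m$ and any $N\ge C$, and put $\lambda=N/H$. Each of the first $b$ bidders independently draws $v\sim\mu$ and has type $\hat v$.

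Consider any profile in which these $b$ bidders have types in the image of $\V$ and the rest have value zero. Utilities are nonnegative, and their sum is the welfare minus the revenue, which is at most $2N+C\le3N$. So, for each of the first $b$ bidders and each realization of the other types, the reduced mechanism of Lemma~\ref{lem:embed} has all utilities at most $3V_m$. By Lemma~\ref{lem:hard} and independence, this bidder's expected net payment is at most $\lambda(f_mh_m+\eps)$. A bidder with value zero has net payment at most $0$.
\end{proof}

The next theorem is essentially the single-buyer upper bound of~\cite{BSW}. We include its short derivation, which accounts for reimbursements of any size.

\begin{theorem}\label{thm:tight}
For all $k\ge1$, $\alpha>1/e$ and $C\ge0$, there are a horizon $T$ and a truthful static auction $\A$ such that no truthful mechanism satisfies $\Rev(\vb)\ge\alpha\Rev_\A(\vb)-C$ for all $\vb$.
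\end{theorem}
\begin{proof}
Take the flow with $f_m=1$, and with $f_j=0$ and $G_j=j/m$ for $j<m$. Then $L_j=1/m$ and $V_j=1$ for all $j$, and $f_mh_m=(1+1/m)^{-m}$ by~\eqref{eq:h}. Choose $m$ and $\eps$ so that $f_mh_m+\eps<\alpha$, and apply Corollary~\ref{cor:hard} with $b=1$. Let $\A$ sell the whole stream to bidder $1$ at price $\lambda$ whenever $|\vb_1|\ge\lambda$. A mechanism as in the statement would give $\alpha\lambda-C\le\lambda(f_mh_m+\eps)$, which fails for large $\lambda$.
\end{proof}

\section{Selling the business}\label{sec:stb}

We now turn to the benchmark $\Rev_{STB}$. We first show that no ratio above $1/2$ is possible, and then give a mechanism whose ratio exceeds $1/e$.

\subsection{Upper bound of $1/2$}\label{sec:half}

\begin{theorem}\label{thm:half}
For every $k\ge2$ and $\alpha>1/2$, no family of truthful mechanisms for $k$ bidders is $\alpha$-competitive against selling the business.
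\end{theorem}
\begin{proof}
Take
\[
f_j=\frac{2j}{m(m+1)},\qquad G_j=\frac{2j(m-j)}{m(m+1)} .
\]
Then $G_0=G_m=0$, and
\[
F_j=\frac{(m+j)(m+1-j)}{m(m+1)},\qquad f_j+G_j-G_{j-1}=\frac{2(m+1-j)}{m(m+1)} .
\]
So this is a flow, with $L_j=2/(m+j)$, and with $f_j/G_j=1/(m-j)$ for $j<m$. The recurrence~\eqref{eq:h} reads $h_1=\frac{m+1}{m+3}$ and $h_{j+1}=h_j\cdot\frac{m+1-j}{m-j}\cdot\frac{m+j+1}{m+j+3}$. Its solution is
\[
h_j=\frac{m(m+1)(m+2)}{(m+1-j)(m+j+1)(m+j+2)},\qquad\text{so}\qquad f_mh_m=\frac{m(m+2)}{(m+1)(2m+1)} .
\]

Next we bound the expected benchmark. For $1\le j<m$ we have $V_{j+1}-V_j=h_j/(m-j)$, and hence
\[
F_{j+1}^2\,(V_{j+1}-V_j)=\frac1m\cdot\frac{(m+2)(m+j+1)}{(m+1)(m+j+2)}\cdot\frac{m-j}{m+1-j}\ \ge\ \frac1m\Bigl(1-\frac1{m+1-j}\Bigr).
\]
If $J'$ is an independent copy of $J$, it follows that
\[
\E[\min\{V_J,V_{J'}\}]=1+\sum_{j=1}^{m-1}F_{j+1}^2\,(V_{j+1}-V_j)\ \ge\ 2-\frac1m\sum_{l=1}^m\frac1l\ \ge\ 2-\frac{1+\ln m}m .
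\]

Suppose that a family of truthful mechanisms is $\alpha$-competitive, with $\alpha>0$ and additive constant $C\ge 0$. Corollary~\ref{cor:hard} with $b=2$ gives
\[
\alpha\lambda\Bigl(2-\frac{1+\ln m}m\Bigr)-C\ \le\ 2\lambda\Bigl(\frac{m(m+2)}{(m+1)(2m+1)}+\eps\Bigr).
\]
Divide by $\lambda$, and let $\lambda\to\infty$, then $\eps\to0$, then $m\to\infty$. We obtain $2\alpha\le1$.
\end{proof}

\subsection{A $0.385$-competitive mechanism}

The instances of Theorem~\ref{thm:tight} have only one bidder who can pay. Whenever $\Rev_{STB}$ is large there are two, and the following plan takes advantage of this.

Set $\beta=0.42$ and $a_{i,t}=1$ for all $i$ and $t$, so that a share is a share of the whole stream. For bidder $i$, let $M_i\ge M_i'$ be the two largest totals reported by the other bidders, with $M'_i=0$ if $k=2$. Bidder $i$ faces three lots of shares, listed in order of nondecreasing price:
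\begin{center}
\begin{tabular}{c|c|c|c}
Lot & Size & List price & Range of $\beta+y$\\ \hline
1 & $0.13$ & $\max\{0.8M_i,\,M_i'\}$ & $(0.42,\,0.55]$\\
2 & $0.32$ & $M_i$ & $(0.55,\,0.87]$\\
3 & $0.13$ & $1.25M_i$ & $(0.87,\,1]$
\end{tabular}
\end{center}
Rank the bidders by reported total, breaking ties by index. Denote the ranked totals by $W_1\ge W_2\ge W_3\ge\cdots$, with $W_3=0$ if $k=2$. The plan assigns lots as follows.
\begin{itemize}
\item If $W_1\ge1.25W_2$, the first-ranked bidder buys lots 1, 2 and 3.
\item If $W_1<1.25W_2$, the first-ranked bidder buys lots 1 and 2, and the second-ranked bidder buys their own lot 1.
\end{itemize}
Nobody else buys shares.

\begin{theorem}\label{thm:stb}
For all $k\ge2$ and $T$, the installment mechanism of this plan is truthful, has reimbursements of at most $3$, and satisfies
\[
\Rev(\vb)\ \ge\ \max\{0.385\,\Rev_{STB}(\vb),\ 0.42\,\Rev_{SPA}(\vb)\}-k-1 .
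\]
\end{theorem}
\begin{proof}
We first check that the plan is valid. In both cases $\sum_iY_i=0.58=1-\beta$, which gives~\eqref{eq:supply}. We claim that each bidder is assigned every lot priced strictly below their total, and no lot priced strictly above it.
\begin{itemize}
\item For the first-ranked bidder, lots 1 and 2 have price at most $W_2$, and lot 3 has price $1.25W_2$.
\item For the second-ranked bidder, lots 2 and 3 have price at least $W_1$. Lot 1 has price $\max\{0.8W_1,W_3\}$, which is at most $W_2$ if $W_1<1.25W_2$ and at least $W_2$ otherwise.
\item For any other bidder, every lot has price at least $W_2$.
\end{itemize}
This proves the claim, and in particular $K_i\le|\vb_i|$. The sizes and prices of a bidder's lots do not depend on their own report. By the claim, the left side of~\eqref{eq:planic} is the largest utility obtainable by buying any portions of these lots at list price. So~\eqref{eq:planic} holds, and Lemmas~\ref{lem:basic}--\ref{lem:revenue} apply.

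For this plan every $D_i$ equals $D:=\gamma\Rev_{SPA}+\beta$. Since $\beta+\sum_iY_i=1$, Lemma~\ref{lem:revenue} becomes
\begin{equation}\label{eq:stbrev}
\Rev+k+1\ \ge\ D+\sum_i\int_0^{Y_i}\frac{(\Phi_i(y)-D)^+}{\beta+y}\,dy .
\end{equation}
The right side is at least $D\ge\beta\Rev_{SPA}$, which is the second guarantee.

For the first guarantee, the integrals of $1/(\beta+y)$ over the three lots are
\[
\ell_1=\ln\tfrac{55}{42}>0.2696,\qquad\ell_2=\ln\tfrac{87}{55}>0.4585,\qquad\ell_3=\ln\tfrac{100}{87}>0.1392 .
\]
Their sum over the lots that are sold is either $\ell_1+\ell_2+\ell_3=\ln\frac{100}{42}$ or $2\ell_1+\ell_2=\ln\frac{4785}{1764}$. Both are less than $1$, since $\frac{100}{42}<\frac{4785}{1764}<2.713<e$. Dropping the positive parts in~\eqref{eq:stbrev} therefore leaves $D$ with a nonnegative coefficient, and
\[
\Rev+k+1\ \ge\ I:=\sum_i\int_0^{Y_i}\frac{\Phi_i(y)}{\beta+y}\,dy .
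\]

Let $z=\max\{0.8W_2,W_3\}$ be the price of the first-ranked bidder's lot 1. For this bidder, $\Phi$ is constant on each lot, with values
\[
0.42z,\qquad0.55W_2-0.13z,\qquad0.7675W_2-0.13z .
\]
The second-ranked bidder's lot 1 has price at least $z$, so $\Phi\ge0.42z$ on it. In each of the two bounds below, the coefficient of $z$ is positive, because $0.42\ell_1>0.11$ and $0.13(\ell_2+\ell_3)=0.13\ln\frac{100}{55}<0.08$. We may therefore replace $z$ by $0.8W_2$.

If $W_1\ge1.25W_2$, then
\begin{align*}
I&=0.42z\,\ell_1+(0.55W_2-0.13z)\ell_2+(0.7675W_2-0.13z)\ell_3\\
&\ge(0.336\,\ell_1+0.446\,\ell_2+0.6635\,\ell_3)W_2\ \ge\ 0.387\,W_2 .
\end{align*}
If $W_1<1.25W_2$, then
\[
I\ \ge\ 0.84z\,\ell_1+(0.55W_2-0.13z)\ell_2\ \ge\ (0.672\,\ell_1+0.446\,\ell_2)W_2\ \ge\ 0.385\,W_2 .
\]
Since $W_2=\Rev_{STB}(\vb)$, the theorem follows.
\end{proof}

\begin{remark}
We chose three lots to keep the calculation short, and we do not expect $0.385$ to be optimal. It remains open where in $[0.385,\,0.5]$ the optimal ratio against selling the business lies, and whether it depends on $k$.
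\end{remark}

\appendix

\section{Omitted proofs}\label{app:embed}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Partition $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_n$ on each of which every type in $\V$ is constant. Let $T=nN$, and divide the rounds into $n$ consecutive blocks of $N$ rounds. Let $\hat v$ take the value $\frac1H\int_{I_l}v\in[0,1]$ in every round of block $l$. Then $|\hat v|=\frac NH|v|$. Moreover, if $w\ge v$ on $I_l$, then $\hat w\ge\hat v$ on block $l$.

Fix a truthful mechanism, a bidder, and the other reports. Let $\hat r_{v,t}$ and $\hat x_{v,t}$ be the bidder's allocations and payments on reporting $\hat v$. Define $r_v$ on $I_l$ to be the average of $\hat r_{v,t}$ over block $l$. Define $U_v\geq 0$ to be $H/N$ times the honest utility of type $\hat v$, including the reimbursement. For all $v,w\in\V$ and all $l$,
\begin{equation}\label{eq:block}
\sum_{t\in\text{block }l}\hat r_{v,t}\,\hat w_t=\frac NH\int_{I_l}r_v\,w .
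\end{equation}
Taking $w=v$ shows that the net payment of $\hat v$, which is the value received minus the utility, equals $\frac NHR_v$.

Suppose that $w\ge v$ everywhere. Then $\hat x_{v,t}\le\hat r_{v,t}\hat v_t\le\hat r_{v,t}\hat w_t$ for all $t$, so type $\hat w$ can report $\hat v$ and stay to the end. Doing so yields the honest utility of $\hat v$ plus $\sum_t\hat r_{v,t}(\hat w_t-\hat v_t)$. The staying constraint and~\eqref{eq:block} give~\eqref{eq:stay}.

Suppose instead that $w\ge v$ on $[0,\tau)$ and $w=0$ on $[\tau,1)$. If $\tau$ is interior to some $I_l$, then $w=v=0$ on $I_l$, and we can move $\tau$ to the left endpoint of $I_l$ without changing~\eqref{eq:leave}. The case $\tau=0$ is trivial, so assume that $\tau$ is the right endpoint of some $I_l$. Type $\hat w$ can report $\hat v$, afford every payment through block $l$, and leave in the last round of that block. Since $\hat x_{v,t}\le\hat r_{v,t}\hat v_t$, this yields at least $\sum_{t\le lN}\hat r_{v,t}(\hat w_t-\hat v_t)$. The leaving constraint and~\eqref{eq:block} give~\eqref{eq:leave}.
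\end{proof}

\end{document}
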